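\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Shortest arcs for powers of quadratic units modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a real number such that $|\alpha|$ is a Pisot number, and let $W(\alpha)$ be the infimum of the lengths of arcs that contain all limit points of $(\xi\alpha^n)$ modulo one for some $\xi\notin\Q(\alpha)$.
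This is the best constant in Dubickas' extension of the inequality of Flatto, Lagarias and Pollington.
Its value is known for positive integers (Bugeaud and Dubickas, 2005) and for negative integers (Lu and Zheng, 2026).
We determine it for all real quadratic units.
It equals $(5-\sqrt5)/4$ if $|\alpha|$ is the golden ratio, $(|\alpha|+1)/(\alpha^2+1)$ for the other units of norm $-1$, and $1/|\alpha|$ for negative units of norm~$1$.
For positive units of norm~$1$, it is an explicit transcendental number, and the Fibonacci subshift is essentially the only extremal one.
As a consequence, we obtain, for every hyperbolic automorphism of the two-dimensional torus, the critical width at which strips start to contain invariant sets of positive entropy.
\end{abstract}

\maketitle

\section{Introduction}
A geometric progression
\[
\xi,\ \xi\alpha,\ \xi\alpha^2,\ \dots,\qquad \xi,\alpha\in\R,\quad |\alpha|>1,
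\]
is uniformly distributed modulo one for almost all~$\xi$, but it is hard to say how concentrated it can be for exceptional~$\xi$; see \cite{Bug}.
Mahler's question~\cite{Mah} whether the fractional parts $\{\xi(3/2)^n\}$ can stay in $[0,1/2)$ for some $\xi>0$ is the best known problem of this kind.
Flatto, Lagarias and Pollington~\cite{FLP} proved that the largest and the smallest limit point of $\{\xi(p/q)^n\}$ are at least $1/p$ apart, for coprime $p>q>1$ and $\xi>0$.
Dubickas~\cite{Dub1} extended this to all algebraic $\alpha>1$, with $p$ replaced by the \emph{reduced length} of the minimal polynomial, and with the restriction $\xi\notin\Q(\alpha)$ for Pisot and Salem numbers.
Chen, Ye and Zheng~\cite{CYZ} have recently treated general linear recurrences.

We are concerned with the best possible constant in these inequalities.
Let $E(\xi,\alpha)$ be the set of limit points of $(\xi\alpha^n)$ in $\T=\R/\Z$.
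If $|\alpha|$ is a Pisot number, then this set is finite precisely when $\xi\in\Q(\alpha)$ \cite{Pis,Dub2,CYZ}, and we put
\[
W(\alpha):=\inf\{|I| : I\subseteq\T \text{ is a closed arc, } E(\xi,\alpha)\subseteq I \text{ for some } \xi\notin\Q(\alpha)\}.
\]
In degree one, the answer is complete. For an integer $b\ge2$,
\begin{itemize}
\item $W(b)=b^{-1}$, and every Sturmian word is extremal, by Bugeaud and Dubickas~\cite{BD} (the case $b=2$ goes back to Veerman~\cite{Vee}; see also~\cite{AG});
\item $W(-b)=b^{-1}+b^{-2}-b^{-3}$, and every Sturmian word with doubled letters is extremal, by Lu and Zheng~\cite{LZ1,LZ2}.
\end{itemize}
We know of no irrational Pisot number for which $W(\alpha)$ has been determined.
For quadratic units, the inequalities in \cite{Dub1,CYZ} give $W(\alpha)\ge1/(|\alpha|+1)$.
Related questions have been studied for arcs in a prescribed position: Akiyama and Kaneko~\cite{AK} consider arcs centred at~$0$, for quadratic units $\alpha\ge3$, and Zhuravleva~\cite{Zhu} considers arcs centred at~$1/2$, allowing $\xi\in\Q(\alpha)$.
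Further estimates for the extreme limit points are due to Kaneko~\cite{Kan}.

For an integer base, the position of $\xi\alpha^n$ is given by the future digits alone, so that staying in an arc is an order condition on the digit sequence.
Conditions of this type are well understood \cite{AG,GS,KSZ}.
For a quadratic unit, the position is the sum of a series over the future digits and a series over the past digits, and the two series compete.
The underlying dynamical system is a two-dimensional map with a hole, and much less is known about these; see \cite{CHS} for the baker's map.

In this paper, we compute $W(\alpha)$ for every real quadratic unit.
The lower bound $1/(|\alpha|+1)$ is never attained.
The answer depends on the signs of $\alpha$ and of its conjugate, and the golden ratio is exceptional.
For the other units, we desubstitute the digit sequence repeatedly.
At each step, the past and the future become expansions in two bases, and we show that certain short words would cost more on one side than they can save on the other.

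\section{Statement of the main results}
Throughout, $\alpha$ is a real quadratic unit with $|\alpha|>1$, $\alpha'$ is its conjugate, and
\[
t:=\alpha+\alpha',\qquad N:=\alpha\alpha'\in\{1,-1\},\qquad r:=1/|\alpha|.
\]
Let $\varphi=\frac{1+\sqrt5}{2}$, $\gamma=\varphi^{-2}$ and $\eta=\frac{1+\gamma}{5}$. We set
\begin{align*}
S(\rho)&:=\sum_{k=1}^\infty\big(\lfloor\rho+k\gamma\rfloor-\lfloor\rho+(k-1)\gamma\rfloor\big)\,r^k,\\
\Theta&:=1+S(\eta)-S(2\eta)-S(3\eta)+S(4\eta)\\
&\phantom{:}=1-r+r^3-2r^4+2r^5-r^6-r^7+2r^8-\cdots.
\end{align*}

\begin{theorem}\label{t:1}
The infimum defining $W(\alpha)$ is attained, and it has the following value.
\begin{enumerate}[\upshape (i)]
\itemsep.5ex
\item If $N=1$ and $\alpha>0$, then $W(\alpha)=\Theta/(\alpha-\alpha^{-1})$. This number is transcendental.
\item If $N=1$ and $\alpha<0$, then $W(\alpha)=1/|\alpha|$.
\item If $N=-1$ and $|\alpha|\ne\varphi$, then $W(\alpha)=(|\alpha|+1)/(\alpha^2+1)$.
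\item If $|\alpha|=\varphi$, then $W(\alpha)=(5-\sqrt5)/4$.
\end{enumerate}
\end{theorem}

Given a nontrivial continuous homomorphism $\chi:\T^2\to\T$, we call the preimage of a closed arc of length~$w$ a \emph{$\chi$-strip of width}~$w$.

\begin{theorem}\label{t:2}\mbox{}
\begin{enumerate}[\upshape (i)]
\itemsep.5ex
\item If $|\alpha|\ne\varphi$, then
\[
\min_{\xi\notin\Q(\alpha)}\Big(\limsup_{n\to\infty}\{\xi\alpha^n\}-\liminf_{n\to\infty}\{\xi\alpha^n\}\Big)=W(\alpha).
\]
\item Let $T$ be a hyperbolic automorphism of $\T^2$ with expanding eigenvalue~$\alpha$, and fix~$\chi$.
The least width of a $\chi$-strip containing an infinite $\omega$-limit set of~$T$ is $W(\alpha)$.
For each $w\in(W(\alpha),1)$, some $\chi$-strip of width~$w$ contains a compact invariant set of positive topological entropy. For $w<W(\alpha)$, none does.
\end{enumerate}
\end{theorem}

\begin{example}
The smallest units in the four cases give the following values.
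\[
\begin{array}{c|cccc}
\alpha&\varphi^2&-\varphi^2&1+\sqrt2&\varphi\\ \hline
1/(|\alpha|+1)&0.2763\ldots&0.2763\ldots&0.2928\ldots&0.3819\ldots\\
W(\alpha)&0.2879\ldots&0.3819\ldots&0.5&0.6909\ldots
\end{array}
\]
Thus, if $(F_n)$ is the Fibonacci sequence and $\xi\notin\Q(\sqrt5)$, then $(\xi F_n)$ visits every arc longer than $(\sqrt5-1)/4$ infinitely often, and this constant cannot be decreased.
\end{example}

We deduce these theorems from a result on digit sequences.
For a bounded sequence $s\in\Z^{\Z}$, put
\[
Y_n(s):=s_n+\sum_{k=1}^\infty\big(\alpha^{-k}s_{n+k}+\alpha'^{\,k}s_{n-k}\big),\qquad y_n(s):=\frac{Y_n(s)}{\alpha-\alpha'}.
\]
Then $(y_n)$ is the unique bounded solution of
\begin{equation}\label{e:rec}
t\,y_n-y_{n+1}-N y_{n-1}=s_n\qquad(n\in\Z).
\end{equation}
Let $u=u_1u_2\cdots$ be a bounded sequence of integers that is not eventually periodic.
The set $X_u$ of two-sided sequences all of whose factors occur infinitely often in~$u$ is called a \emph{limit shift}.
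The \emph{oscillation} of a subshift~$X$ is
\[
\osc(X):=\max_{s\in X}Y_0(s)-\min_{s\in X}Y_0(s).
\]
It is invariant under the \emph{symmetries} $(s_n)\mapsto(j\pm s_n)$, $j\in\Z$.
The \emph{Fibonacci shift}~$\cF$ is the limit shift of the fixed point of the substitution $\tau:0\mapsto01$, $1\mapsto0$.

\begin{theorem}\label{t:3}
In the four cases of Theorem~\ref{t:1}, the least oscillation of a limit shift is
\[
\Theta,\qquad 1-r^2,\qquad 1+r,\qquad 5r/2,
\]
respectively. In the first case, it is attained only by $\cF$ and its images under the symmetries.
\end{theorem}

Section~\ref{s:limit} relates limit shifts to geometric progressions and describes the effect of substitutions.
Sections~\ref{s:plus} and~\ref{s:minus} deal with the two signs of the norm.
The theorems are assembled in Section~\ref{s:proof}, and Section~\ref{s:open} lists some questions that remain.

\section{Limit shifts}\label{s:limit}
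A finite word occurs in $X_u$ if and only if it occurs infinitely often in~$u$.
We use this without comment. For example, if $11$ occurs in a \emph{binary} limit shift, i.e., one over $\{0,1\}$, then so does $011$.
For a subshift~$X$, let $G_n(X)$ be the Rauzy graph, whose vertices and edges are the words of length $n$ and $n+1$ occurring in~$X$.
The next lemma is standard.

\begin{lemma}\label{l:graph}
A subshift over a finite set of integers is a limit shift if and only if it is infinite and all its Rauzy graphs are strongly connected.
In particular, the reversal of a limit shift is a limit shift.
\end{lemma}

\begin{proof}
A tail of $u$ is a path in $G_n(X_u)$ that uses every edge infinitely often, so this graph is strongly connected.
If $X_u$ were finite, then the graph would be a cycle for large~$n$, and $u$ would be eventually periodic.
Conversely, follow a path through all edges of $G_1(X)$, regard its last edge as a vertex of $G_2(X)$, continue through all edges of $G_2(X)$, and so on.
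The factors occurring infinitely often in the resulting sequence are those of~$X$. Since $X$ is infinite, this sequence is not eventually periodic.
\end{proof}

The representation of $\xi\alpha^n$ modulo one by two-sided series is known; see \cite{AK}. We need the following form.

\begin{lemma}\label{l:code}
Let $J\subset\R$ be a closed interval of length less than~$1$.
\begin{enumerate}[\upshape (i)]
\item If $\xi\notin\Q(\alpha)$ and $E(\xi,\alpha)\subseteq J\bmod 1$, then $y_0(X)\subseteq J$ for some limit shift~$X$.
\item If $X$ is a limit shift with $y_0(X)\subseteq J$, then $E(\xi,\alpha)=y_0(X)\bmod1$ for some $\xi\notin\Q(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a bounded sequence $x_n\equiv\xi\alpha^n\pmod 1$ with all limit points in~$J$, and set $u_n=tx_n-x_{n+1}-Nx_{n-1}\in\Z$.
Then $x_1-\alpha'x_0=\sum_{k\ge1}u_k\alpha^{-k}$.
The left-hand side is congruent to $\xi(\alpha-\alpha')$ modulo $\Z+\Z\alpha'$, hence $u$ is not eventually periodic.
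Every $s\in X_u$ is a limit of shifts of~$u$.
A subsequence of the corresponding shifts of $(x_n)$ converges to a solution of \eqref{e:rec} with values in~$J$, which must be $(y_n(s))$.

(ii) Let $X=X_u$, extend $u$ to the left by zeros, and set $x_n=y_n(u)$.
The set of limit points of $(x_n)_{n\ge0}$ is $y_0(X)$.
By \eqref{e:rec}, there are $\xi,\xi'\in\R$ with $x_n\equiv\xi\alpha^n+\xi'\alpha'^{\,n}\pmod1$.
Suppose that $\xi\in\Q(\alpha)$.
Then the traces of $\xi\alpha^n$ have some period~$p$ modulo one, so $x_{n+p}-x_n\to0$ in~$\T$.
As $|J|<1$, this convergence holds in~$\R$, and $u$ is eventually periodic, a contradiction.
\end{proof}

For a bounded sequence $c=c_1c_2\cdots$ and $|x|<1$, write $\langle c\rangle_x=\sum_{k\ge1}c_kx^{k-1}$.
For $|\lambda|,|\mu|<1$, let $\pi_{\lambda,\mu}$ be the unique bounded function on one-sided binary sequences with
\[
\pi_{\lambda,\mu}(0c)=\lambda\,\pi_{\lambda,\mu}(c),\qquad \pi_{\lambda,\mu}(1c)=1+\mu\,\pi_{\lambda,\mu}(c).
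\]
If $\lambda,\mu>0$, then $0\le\pi_{\lambda,\mu}\le1/(1-\mu)$, and
\begin{equation}\label{e:no11}
\pi_{\lambda,\mu}(c)\le\frac{1}{1-\lambda\mu}\quad\text{if $c$ does not contain $11$.}
\end{equation}
Up to normalization, $\pi_{\lambda,\mu}$ is a double base expansion in the sense of Komornik, Steiner and Zou~\cite{KSZ}.
As in that paper, we desubstitute with
\[
L:\ 0\mapsto0,\ 1\mapsto10,\qquad R:\ 0\mapsto01,\ 1\mapsto1.
\]
For a substitution~$\sigma$, let $\tilde\sigma(i)$ be the reversal of $\sigma(i)$, and let $\sigma(Z)$ be the subshift generated by the images of the elements of~$Z$.
A binary limit shift without $11$ has the form $L(Z)$, and also the form $\tau(Z')$, with binary limit shifts $Z,Z'$: it suffices to decode a tail of~$u$.
Similarly, one without $00$ has the form $R(Z)$.
The following lemma is a variant of the affine normalization in \cite[Lemma~3.1]{KSZ}.

\begin{lemma}\label{l:subst}
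Let $\sigma$ be a product of the substitutions $L$ and $R$, let $n_i=|\sigma(i)|$, $n=n_0+n_1$, and $0<|x|<1$. Put
\[
\Delta_x(c,c'):=\frac{\pi_{x^{n_0},x^{n_1}}(c)-\pi_{x^{n_0},x^{n_1}}(c')}{1-x^{n_0}}.
\]
Then $\sigma(01)=01w$ and $\sigma(10)=10w$ for some word~$w$, and
\begin{align*}
\langle\sigma(c)\rangle_x-\langle\sigma(c')\rangle_x&=(1-x)\,\Delta_x(c,c'),\\
\langle\tilde\sigma(c)\rangle_x-\langle\tilde\sigma(c')\rangle_x&=x^{n-2}(1-x)\,\Delta_x(c,c').
\end{align*}
\end{lemma}

\begin{proof}
The first assertion passes from $\sigma$ to $L\sigma$ and $R\sigma$, with $w$ replaced by $0L(w)$ and $1R(w)$.
The function $g(c)=\langle\sigma(c)\rangle_x-\langle\sigma(0^\infty)\rangle_x$ satisfies $g(0c)=x^{n_0}g(c)$ and $g(1c)=g(10^\infty)+x^{n_1}g(c)$.
Hence $g=g(10^\infty)\,\pi_{x^{n_0},x^{n_1}}$, and
\[
(1-x^{n_0})\,g(10^\infty)=g(10c)-g(01c)=1-x.
\]
For $\tilde\sigma$, the last difference is $x^{n-2}(1-x)$, because $\tilde\sigma(10)$ and $\tilde\sigma(01)$ are the reversals of $01w$ and $10w$.
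\end{proof}

If a two-sided sequence is written as $\cdots b_2b_1\,v\,c_1c_2\cdots$, then we call $b=b_1b_2\cdots$ and $c=c_1c_2\cdots$ the left and the right \emph{side} of this occurrence of the word~$v$.

\section{Units of norm $1$}\label{s:plus}
In this section, $N=1$, hence $|t|=r+r^{-1}\ge3$ and $r\le\gamma<0.382$.

We start with $\alpha>0$, where $Y_n=\sum_{k\in\Z}r^{|k|}s_{n+k}$.
Let $q_{-1}=q_0=1$, $q_{j+1}=q_j+q_{j-1}$, and
\[
\lambda_j=r^{q_j},\qquad\mu_j=r^{q_{j-1}},\qquad\pi_j=\pi_{\lambda_j,\mu_j},\qquad K_j=\frac{\lambda_j}{1-\lambda_j\mu_j}.
\]
Define integers by $a_0=a_0'=b_0=b_0'=1$ and
\[
a_{j+1}=b_j',\qquad a_{j+1}'=b_j+q_j,\qquad b_{j+1}=a_j+q_j,\qquad b_{j+1}'=a_j'+q_j.
\]
Induction shows that
\[
0\le a_j'-a_j\le q_{j-1},\qquad 0\le b_j'-b_j\le q_j-q_{j-1}=b_j+b_j'-a_j-a_j'.
\]
This gives $a'_{j+1}-a_{j+1}\ge q_{j-1}$ and $2(b_j-a_j)\ge a_j'-a_j$, thus
\begin{equation}\label{e:exp}
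\min\{a_j',b_j,b_j'\}\ge a_j+1\quad\text{for all } j\ge1.
\end{equation}
For a binary limit shift~$Z$, let $Z[i]$ be the set of pairs formed by the two sides of an occurrence of the letter~$i$, taken in either order. We put
\[
D_j(Z):=\max_{(c,c')\in Z[1]}\big(r^{a_j}\pi_j(c)+r^{a_j'}\pi_j(c')\big)-\min_{(d,d')\in Z[0]}\big(r^{b_j}\pi_j(d)+r^{b_j'}\pi_j(d')\big).
\]

\begin{lemma}\label{l:renorm}
For each $j\ge0$, there are $C_j\in\R$ and $\kappa_j>0$ such that
\[
D_j(\tau(Z))=C_j+\kappa_jD_{j+1}(Z)
\]
for all binary limit shifts~$Z$.
If $(c,c',d,d')$ realizes $D_{j+1}(Z)$, then $D_j(\tau(Z))$ is realized by
\begin{equation}\label{e:quad}
\big(\tau(d),\tau(d'),\tau(c'),\tilde\tau(c)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau(c)=0\tilde\tau(c)$.
With $\kappa_j=(1-\lambda_j)K_j/\lambda_j$, the defining equations of $\pi_{j+1}$ show that
\begin{equation}\label{e:tau}
\pi_j(\tau(c))=K_j-\kappa_j\lambda_j\pi_{j+1}(c),\qquad \pi_j(\tilde\tau(c))=K_j/\lambda_j-\kappa_j\pi_{j+1}(c).
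\end{equation}
The elements of $\tau(Z)[1]$ are the pairs $(\tau(d),\tau(d'))$ with $(d,d')\in Z[0]$.
The factors $00$ in $\tau(Z)$ start exactly at the images of the letter~$1$.
Therefore the elements of $\tau(Z)[0]$ whose first member starts with~$0$ are the pairs $(\tau(c'),\tilde\tau(c))$ with $(c,c')\in Z[1]$.

The minimum over $\tau(Z)[0]$ is attained at a pair of this kind.
Indeed, if only the second member of a pair starts with~$0$, then exchanging the members does not increase the value, since $b_j\le b_j'$ and $K_j<1$.
If both members start with~$1$, then the value is at least
\[
r^{b_j}+r^{b_j'}\ge r^{b_j}K_j+r^{b_j'}K_j/\lambda_j,
\]
since $K_j+K_j/\lambda_j\le1/(1-r)<2$. By \eqref{e:tau}, this is at least the value of every pair $(\tau(c'),\tilde\tau(c))$.
It remains to insert \eqref{e:tau} into the definition of $D_j(\tau(Z))$.
\end{proof}

\begin{proposition}\label{p:fib}
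Let $N=1$ and $\alpha>0$. Every limit shift $X$ with $\osc(X)\le\osc(\cF)$ is the image of $\cF$ under a symmetry.
\end{proposition}

\begin{proof}
If a binary limit shift $Z$ does not contain $11$, then $Y_0\le2r/(1-r^2)<1$ when $s_0=0$, and $Y_0\ge1$ when $s_0=1$. Hence
\begin{equation}\label{e:D0}
\osc(Z)=1+D_0(Z).
\end{equation}
The words $11$, $000$ and $10101$ do not occur in~$\cF$.
Thus $r+r^2\le Y_0\le1+r(1+r)K_0$ on~$\cF$, and
\begin{equation}\label{e:oscF}
\osc(\cF)\le1-r+\frac{r^3}{1-r}<\frac{1-r^2}{1+r^2},
\end{equation}
where the last inequality is equivalent to $r^2(1+r^2)<(1-r)^3$.

Let $P_+$ and $P_-$ be the largest and the smallest value of $\langle c\rangle_r$, where $c$ runs over the one-sided sequences read in~$X$ in either direction, and let $H=P_+-P_-$. Then
\[
\osc(X)\ge(P_++rP_-)-(P_-+rP_+)=(1-r)H.
\]
If two letters of $X$ differ by at least~$2$, then $H\ge2-rH$.
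If $X$ is binary and contains both $00$ and $11$, then $H\ge1+r-r^2H$.
In both cases $H\ge(1+r)/(1+r^2)$, contrary to \eqref{e:oscF}.
After applying a symmetry, we therefore have $X=\tau(Z_1)$ for a binary limit shift~$Z_1$.
Since $\tau(\cF)=\cF$, \eqref{e:D0} and Lemma~\ref{l:renorm} give $D_1(Z_1)\le D_1(\cF)$.

We claim that $D_j(Z)>D_j(\cF)$ whenever $j\ge1$ and $11$ occurs in~$Z$.
We omit the index~$j$. As $\cF$ contains neither $11$ nor $000$, we have
\[
D(\cF)\le(r^a+r^{a'})K-r^{b'}.
\]
Let $P$ be the maximum of $\pi$ over the one-sided sequences read in~$Z$ in either direction.
Then $P\ge1+\mu$, and a maximizing sequence starts with~$1$.
Hence some letter~$1$ has a side of value $(P-1)/\mu$, and
\[
D(Z)\ge r^a\,\frac{P-1}{\mu}-(r^b+r^{b'})P\ge r^a-(r^b+r^{b'})(1+\mu),
\]
because the middle term increases with~$P$ by \eqref{e:exp}.
Using \eqref{e:exp}, $\mu\le r$ and $\lambda\le r^2$, we obtain
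\[
D(Z)-D(\cF)\ge r^a\Big(1-\frac{(1+r)r^2}{1-r^3}-r-2r^2\Big)>0.
\]

The claim and Lemma~\ref{l:renorm} show inductively that, for every $j\ge1$, we have $X=\tau^j(Z_j)$, where $Z_j$ is a binary limit shift with $D_j(Z_j)\le D_j(\cF)$ that does not contain~$11$.
Every factor of~$X$ is thus a factor of $\tau^j(00)$, $\tau^j(01)$ or $\tau^j(10)$ for large~$j$.
Hence $X\subseteq\cF$, and $X=\cF$ because $\cF$ is minimal.
\end{proof}

\begin{proposition}\label{p:theta}
If $N=1$ and $\alpha>0$, then $\osc(\cF)=\Theta$, and $\Theta$ is transcendental.
\end{proposition}

\begin{proof}
The one-sided sequences read in $\cF$, in either direction, are the lower and upper mechanical words of slope~$\gamma$.
The substitutions $\tau$ and $\tilde\tau$ act on their intercepts $\rho\in[0,1]$ by $\rho\mapsto(1-\rho)/\varphi$ and $\rho\mapsto1-\rho/\varphi$; see \cite[Section~2.2.2]{Lot}.
Thus \eqref{e:quad} induces a contraction on quadruples of intercepts, and its fixed point is $(\eta,4\eta-1,2\eta,3\eta)$.

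Applying \eqref{e:quad} $j$ times to a quadruple realizing $D_j(\cF)$, we get a quadruple realizing $D_0(\cF)$.
As $j\to\infty$, its intercepts tend to the fixed point.
Since $k\eta\notin\Z+\Z\gamma$ for $1\le k\le4$, the words converge as well.
Now \eqref{e:D0} gives $\osc(\cF)=\Theta$.

Luca, Ouaknine and Worrell \cite[Theorem~6]{LOW} proved the following, for any irrational slope~$\gamma$: if $r$ is algebraic, $0<|r|<1$, and $\rho_1,\dots,\rho_m$ are pairwise incongruent modulo $\Z+\Z\gamma$, then $1,S(\rho_1),\dots,S(\rho_m)$ are linearly independent over the algebraic numbers.
This applies to $\eta,2\eta,3\eta,4\eta$.
\end{proof}

For negative~$\alpha$, we first show that all letters are doubled, in the same steps as Lu and Zheng \cite{LZ1,LZ2} for negative integers.
Here and in Section~\ref{s:minus}, short words are excluded by linear combinations of shifts of \eqref{e:rec}, a device of Dubickas~\cite{Dub1}.

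\begin{proposition}\label{p:neg}
If $N=1$ and $\alpha<0$, then $\osc(X)\ge1-r^2$ for every limit shift~$X$.
\end{proposition}

\begin{proof}
Here $Y_n=\sum_k(-r)^{|k|}s_{n+k}$. Suppose that $\osc(X)<1-r^2$.
Then the values of $z_n=-y_n$ on~$X$ lie in an interval of length less than~$r$.
With $h=-t=r+r^{-1}$, we have
\begin{align*}
s_n&=hz_n+z_{n-1}+z_{n+1},\\
hs_n-s_{n-1}-s_{n+1}&=(h^2-2)z_n-z_{n-2}-z_{n+2},\\
(h^2-1)s_n-h(s_{n-1}+s_{n+1})+s_{n-2}+s_{n+2}&=(h^3-3h)z_n+z_{n-3}+z_{n+3}.
\end{align*}
The three right-hand sides vary on~$X$ by less than
\[
(h+2)r<2,\qquad h^2r<h+1,\qquad (h^3-3h+2)r=r^{-2}+2r+r^4<h^2-1.
\]
By the first bound, we may assume that $X$ is binary.
The second expression equals~$h$ at $010$ and is at most $-1$ at $100$ and $101$.
Hence $010$ does not occur, and by symmetry neither does $101$.
The third expression equals $h^2-h$ at $00111$ and $1-h$ at $11000$, so these words do not both occur.
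By symmetry, we may assume that all runs of ones have length~$2$. All runs of zeros have length at least~$2$.

Consider a block $11$ at the positions $0,1$.
Let $f$ and $p$ be the sums of $(-r)^d$ over the blocks starting at positions $d>0$ and $-d<0$, respectively. Then
\[
Y_1-Y_2=(1-r^2)(1+p-f/r^2).
\]
Suppose that two blocks are at an odd distance, and let $g$ be the least such distance in~$X$.
It is attained by consecutive blocks, which we place at $0$ and~$g$.
Then $p\ge-r^g/(1-r^2)$ and $f\le-r^g+r^{g+4}/(1-r)<-r^g/2$, so $Y_1-Y_2>1-r^2$, which is impossible.

Write $X=X_u$. Each odd length occurs only finitely often among the runs of zeros in~$u$, so we can lengthen all odd runs by one letter without changing~$X$.
Therefore $X$ is obtained from a binary limit shift~$X'$ by doubling every letter.
At the first copy of a letter~$i$ of~$X'$ with left and right sides $b,c$, we have
\[
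Y=(1-r)\big(i+r^2\langle c\rangle_{r^2}-r\langle b\rangle_{r^2}\big).
\]

Suppose that $X'=\sigma(Z)$, with $\sigma$ as in Lemma~\ref{l:subst} and a binary limit shift~$Z$.
Take an occurrence of $01$ in~$Z$ with sides $b,c$, and one of $10$ with sides $b',c'$.
Comparing the values at the second letters of $\sigma(01)=01w$ and $\sigma(10)=10w$, we get
\begin{equation}\label{e:swap2}
\frac{\osc(X)}{1-r}\ge1+r+r^{2n-2}(1-r^2)\big(\Delta_{r^2}(c,c')-r\,\Delta_{r^2}(b,b')\big).
\end{equation}
If $Z$ contains both $00$ and $11$, then we can let $c$ start with~$1$ and $c'$ with~$0$.
The last bracket is then positive, since $1-(r^2+r)/(1-r^2)>0$, contrary to our assumption.
Hence $Z=L(Z')$ or $Z=R(Z')$ for a binary limit shift~$Z'$.
Starting from the identity, we thus obtain \eqref{e:swap2} with arbitrarily large~$n$.
As the bracket is bounded, $\osc(X)\ge1-r^2$, a contradiction.
\end{proof}

\section{Units of norm $-1$}\label{s:minus}
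In this section, $N=-1$ and $\alpha>0$. Thus $\alpha'=-r$, $\alpha=t+r$, and
\begin{equation}\label{e:rec2}
s_n=t\,y_n+y_{n-1}-y_{n+1}.
\end{equation}
The condition $\alpha\ne\varphi$ means that $t\ge2$, i.e., $r^2+2r\le1$.

\begin{proposition}\label{p:minus}
If $t\ge2$, then $\osc(X)\ge1+r$ for every limit shift~$X$.
\end{proposition}

\begin{proof}
Suppose that $\osc(X)<1+r$.
We have $(\alpha+r)^2=t^2+4$ and $(1+r)(\alpha+r)=t+1+2r+r^2\le t+2$.
Hence $y_0$ varies on~$X$ by less than $(t+2)/(t^2+4)$.
By \eqref{e:rec2}, the letters differ by less than $(t+2)^2/(t^2+4)\le2$, and we may assume that $X$ is binary. The quantity
\[
t\,s_n+s_{n+1}-s_{n-1}=(t^2+2)y_n-y_{n-2}-y_{n+2}
\]
varies by less than $t+2$. It equals $t+1$ at $011$ and $-1$ at $100$, so $X$ does not contain both $00$ and~$11$.

Suppose that $X=\sigma(Z)$, where $Z$ is a binary limit shift and $\sigma$ is a product of the substitutions $L^2$ and~$R^2$.
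Then $n_0$ and $n_1$ are odd. Put
\[
\lambda=r^{n_0},\qquad\mu=r^{n_1},\qquad Q=\frac{1}{1-\lambda\mu},\qquad\theta=\frac{r(1+r)}{1-r}\le1.
\]
Take an occurrence of $01$ in~$Z$ with left and right sides $b,c$, and one of $10$ with sides $b',c'$.
Let $\Phi=\Delta_r(c,c')$ and $\Psi=\Delta_{-r}(b,b')$.
Comparing the values at the second letters of $\sigma(01)$ and $\sigma(10)$, we get from Lemma~\ref{l:subst} that
\begin{equation}\label{e:swap}
\osc(X)\ge1+r+r^{n-1}(1-r)(\Phi+\theta\Psi).
\end{equation}
Thus $\Phi+\theta\Psi<0$ for every choice of the two occurrences.
The values of $\pi_{-\lambda,-\mu}$ lie in $[-\lambda Q,Q]$, hence $\Psi\ge-Q$.
If $b$ starts with~$1$, then $\pi_{-\lambda,-\mu}(b)\ge1-\mu Q$ and $\Psi\ge-\mu Q$.
Our assumptions are invariant under the symmetry $s\mapsto1-s$, which exchanges $L$ with~$R$ and $\lambda$ with~$\mu$.

\smallskip
\emph{The shift $Z$ does not contain both $00$ and $11$.}
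We know this if $\sigma$ is the identity. Otherwise, one of $\lambda,\mu$ is at most~$r^3$, so that
\[
2\lambda+\mu\le1,\qquad \varepsilon:=\frac{\lambda\mu}{(1-\lambda)(1-\mu)}<0.06,\qquad Q\le1+\varepsilon.
\]
If $00$ and $11$ occur, then we can let $c$ start with~$1$ and $c'$ with~$0$, which gives
\[
\Phi\ge\frac{1-\lambda/(1-\mu)}{1-\lambda}=1-\varepsilon.
\]
If $111$ occurs, then $c$ can start with $11$. This improves the bound by $\mu/(1-\lambda)=\varepsilon(1-\mu)/\lambda\ge2\varepsilon$, and $\Phi+\theta\Psi\ge0$.
If $1011$ occurs, then $b$ can also start with~$1$, and $\Phi+\theta\Psi\ge1-\varepsilon-\mu Q>0$.
So $111$ and $1011$ do not occur, and by symmetry neither do $000$ and $0100$.
Then $11$ is always preceded by $00$, and $00$ by $11$.
This is impossible, because $Z$ comes from a sequence that is not eventually periodic.

\smallskip
\emph{If $11$ does not occur in $Z$, then neither does $101$.}
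Otherwise $10100$ occurs.
We use its factor $01$ and the factor $10$ that shares the letter~$1$ with it.
Then $c=0c'$ and $b'=0b$, where $c'$ starts with~$0$ and $b$ starts with $10$. By \eqref{e:no11},
\[
\Phi=-\pi_{\lambda,\mu}(c')\ge-\lambda Q,\qquad\Psi=\pi_{-\lambda,-\mu}(b)\ge1-\lambda^2\mu Q.
\]
Hence $\Phi+\theta\Psi\ge Q\big(\theta(1-r^2-r^3)-r\big)$.
This is positive because $r(1+r)^2<2$, a contradiction.

\smallskip
By these two statements and symmetry, $Z=L^2(Z')$ or $Z=R^2(Z')$ for a binary limit shift~$Z'$.
Therefore \eqref{e:swap} holds with arbitrarily large~$n$.
As $\Phi$ and $\Psi$ are bounded, $\osc(X)\ge1+r$, a contradiction.
\end{proof}

For the rest of the section, let $\alpha=\varphi$.
In the next three lemmas, we assume that $X=X_u$ is a limit shift with
\begin{equation}\label{e:hyp}
\osc(X)<5r/2=1.5450\ldots.
\end{equation}
Let $A$ and $B$ be the minimum and the maximum of $y_0$ on~$X$, and $\ell=B-A$.
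Then $\ell<(5-\sqrt5)/4<9/13<0.7$.
All decimal bounds below are rounded in the safe direction.

\begin{lemma}\label{l:g1}
After applying a symmetry, $X$ is binary and contains neither $101$ nor $111$.
If it contains $11$, then a tail of~$u$ is a concatenation of the blocks
\[
\sa=1100,\qquad\sB=100,\qquad\se=11000100.
\]
\end{lemma}

\begin{proof}
By \eqref{e:rec2}, the letters lie in $[2A-B,2B-A]$, an interval of length less than~$3$.
Suppose that two of them differ by~$2$. We may assume that these are $-1$ and~$1$.
Then $A\ge1-2\ell$ and $B\le2\ell-1$, so $|y_n|<\frac5{13}$ for all~$n$.
If $s_0=1$, then $p=y_{-1}$ and $q=y_0$ are at least $1-\ell>\frac4{13}$.
Modulo one, the numbers $y_{-2},y_{-3},y_{-4},y_{-5}$ are congruent to
\[
q-p\in\big({-\tfrac1{13}},\tfrac1{13}\big),\ \ 2p-q\in\big(\tfrac3{13},\tfrac6{13}\big),\ \ 2q-3p\in\big({-\tfrac7{13}},-\tfrac2{13}\big),\ \ 5p-3q\in\big(\tfrac5{13},1\big).
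\]
The first three congruences must be equalities, and $y_{-5}=5p-3q-1$.
Thus the letter~$1$ is always preceded by $(-1)000$, and in the same way $-1$ is always preceded by $1000$.
Then $u$ is eventually periodic, a contradiction.
So we may assume that $X$ is binary and, using $s\mapsto1-s$, that $A+B\le1$.

For integers $m_1,\dots,m_k$, extended by zeros, \eqref{e:rec2} gives
\[
\sum_i m_is_i=\sum_j(m_{j+1}+m_j-m_{j-1})\,y_j\le P\ell+A\sum_im_i,
\]
where $P$ is the sum of the positive coefficients in the middle expression.
The occurrence of a word $s_1\cdots s_k$ therefore has the following consequences.
\[
\begin{array}{l|l|l|l}
\text{word}&m_1,\dots,m_k&\text{inequality}&\text{consequence}\\ \hline
11&1,1&2\le3\ell+2A&A>-0.05\\
101&1,-1,2&3\le4\ell+2A&A>0.1\\
00011&-1,1,-2,3,3&6\le8\ell+4A&A>0.1\\
1010&1,-1,2,-3&3\le4\ell-A&A<-0.2\\
0100&-1,1,-2,-2&1\le2\ell-4A&A<0.1\\
1000&2,-2,-1,-1&2\le3\ell-2A&A<0.05\\
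01000&-1,1,-2,-1,-1&1\le\ell-4A&A<-0.05\\
10000&3,-3,-2,-1,-1&3\le4\ell-4A&A<-0.05
\end{array}
\]
The word $1010$ contains $101$, so it cannot occur.
Since $1-B>0.15$, the table applied to $1-s$ excludes $1011$ and $0111$.
Hence $101$ and $111$ do not occur.
The word $00011$ is excluded because $1000$ would occur as well.
Finally, if $11$ occurs, then $01000$ and $10000$ do not. This leaves the stated blocks.
\end{proof}

\begin{lemma}\label{l:g2}
With the normalization of Lemma~\ref{l:g1}, the word $11$ does not occur.
\end{lemma}

\begin{proof}
Suppose that it does. At a position~$n$ where a block starts, let
\[
F=\sum_{k\ge0}r^ks_{n+k},\qquad p=\sum_{k\ge1}(-r)^ks_{n-k}.
\]
Then $M:=Y_n=F+p$ and $m:=Y_{n-2}=r^2F+p/r^2$.
We write $M(v|w)$ and $m(v|w)$ when the position is preceded by the blocks~$v$ and the blocks~$w$ start there.
By \eqref{e:hyp}, no value of~$M$ exceeds a value of~$m$ by $1.546$ or more.

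The following table expresses $F$ before a block by its value $F'$ after the block, and $p$ after a block by its value $p'$ before the block.
These maps are contractions of $[1.309,1.895]$ and $[-0.255,-0.105]$, respectively, which gives the stated ranges.
\[
\begin{array}{c|ll|ll}
&\multicolumn{2}{c|}{F\text{ before the block}}&\multicolumn{2}{c}{p\text{ after the block}}\\ \hline
\sa&\varphi+r^4F'&[1.809,1.895]&-r^5+r^4p'&[-0.128,-0.105]\\
\sB&1+r^3F'&[1.309,1.448]&-r^3-r^3p'&[-0.212,-0.175]\\
\se&\varphi+r^5+r^8F'&[1.736,1.749]&-r^3-r^9+r^8p'&[-0.255,-0.251]
\end{array}
\]

The word $\se\sB$ does not occur, since $m(\se|\sB)<-0.1$ and $M\ge1.481$ before~$\se$.

Suppose that $\sB\sB$ occurs. Then so does $\sa\sB\sB$.
After $\sa\sB$, we have $p/r^2<-0.5389$, hence $m(\sa\sB|\sB)<0.015$.
As $M(\sB|\sa)\ge1.597$, the word $\sB\sa$ does not occur.
Thus $F<1.413$ before~$\sB$, and $m(\sa\sB|\sB)<0.001$.
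But $M\ge1.554$ before~$\sa$, a contradiction.

So $\sB$ and $\se$ are followed by $\sa$ or~$\se$.
It follows that $F>1.823$ before~$\sa$ and $F>1.745$ before~$\se$.
Suppose that $\se$ occurs. Then so does $\se\sa$, and $m(\se|\sa)<0.067$.
This excludes $\sa\sa$ and $\sa\se$, where $M>1.617$.
Hence $F<1.83$ before~$\sa$, and $m(\se|\sa)<0.042$, which excludes $\sB\sa$, where $M>1.611$.
Moreover, $\se\sa$ gives $M>1.568$, which excludes $\se\se$, where $m<0.011$.
Then $u$ ends with $(\se\sa\sB)^\infty$, a contradiction.

We are left with the blocks $\sa$ and~$\sB$, without $\sB\sB$, and both $\sa\sa$ and $\sB\sa$ occur.
Now $F>1.826$ before~$\sa$, $p>-0.1212$ after~$\sa$, and $p/r^2<-0.5431$ after~$\sB$. Therefore
\[
M(\sa|\sa)>1.704,\quad m(\sB|\sa\sB)<0.156,\qquad M(\sa|\sa\sa)>1.763,\quad m(\sB|\sa)<0.181.
\]
This excludes $\sB\sa\sB$ and $\sa\sa\sa$, so $u$ ends with $(\sa\sa\sB)^\infty$, a contradiction.
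\end{proof}

A \emph{gap} is the distance between two consecutive ones.
We allow infinite gaps, with $r^\infty=0$.
By the preceding lemmas, all gaps in~$X$ are at least~$3$.
To a letter $s_n=1$, we attach the pair $(p,f)$, with $p$ as above and $f=\sum_{k\ge1}r^ks_{n+k}$.
Then $Y_n=1+p+f$ and $Y_{n+1}=-r-rp+f/r$.
Since $5r/2=1+r-r^4/2$, any two such pairs satisfy
\begin{equation}\label{e:G}
p+f+rp'-f'/r<-r^4/2=-0.0729\ldots.
\end{equation}
If $(p',f')$ precedes $(p,f)$ at the gap~$g$, then
\begin{equation}\label{e:gap}
p=(-r)^g(1+p'),\qquad f'=r^g(1+f).
\end{equation}

\begin{lemma}\label{l:g3}
All gaps are equal to $3$ or~$5$, and no two gaps~$5$ are adjacent.
\end{lemma}

\begin{proof}
Both $f$ and $|p|$ are at most $r^3/(1-r^3)<0.31$.
Taking the same pair twice in \eqref{e:G}, we get
\begin{equation}\label{e:self}
p<r^2f-r^5/2<0.074.
\end{equation}
This excludes the gap~$4$, after which $p>0.1$.
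Then \eqref{e:gap} gives $p\le r^6/(1-r^6)<0.06$ and $p\ge-r^3/(1-r^6)=-1/4$.

Suppose that the gap~$3$ does not occur.
Then $f<0.1$, so $p<0$ by \eqref{e:self}, and all gaps are finite and odd.
Let $k\ge5$ be the smallest one.
Take $(p,f)$ after a larger gap and before a gap~$k$, and take $(p',f')$ before a larger gap.
The left-hand side of \eqref{e:G} is at least
\[
-r^{k+2}+r^k-r^{k+1}-1.1\,r^{k+1}=-1.1\,r^{k+1}>-0.062,
\]
a contradiction.

Hence there is a pair $(p,f)$ after a gap $g\ge5$ and before a gap~$3$. Consider any such pair.
It satisfies $p+f>0.14$. By \eqref{e:G}, all pairs satisfy $f'/r>0.058$, so all gaps are at most~$7$.
In particular, $f\ge r^3+r^{10}>0.244$.
Let $(p',f')$ be the preceding pair. By \eqref{e:gap}, the left-hand side of \eqref{e:G} is
\[
(1-r^{g-1})f-r^{g-1}+(-r)^g+\big(r+(-r)^g\big)p'.
\]
This exceeds $-0.01$ for $g=6$ and $g=7$.
So $g=5$, and \eqref{e:G} gives $p'<-0.085$.
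The gap before $(p',f')$ is thus $3$ or~$5$.
If it is~$5$, then the pair $(p'',f'')$ before it satisfies $p''>-0.058$ and $f''/r<0.164$ by \eqref{e:gap}.
As $p>-r^5$, we get $p+f+rp''-f''/r>-0.05$, contrary to \eqref{e:G}.
Therefore, in a tail of~$u$, every maximal run of gaps different from~$3$ consists of a single gap~$5$.
\end{proof}

\begin{proposition}\label{p:golden}
If $\alpha=\varphi$, then $\osc(X)\ge5r/2$ for every limit shift~$X$.
\end{proposition}

\begin{proof}
Suppose that \eqref{e:hyp} holds, so that Lemma~\ref{l:g3} applies, and put $x=r^3$.
In the periodic sequence with all gaps equal to~$3$, we have $(p,f)=(-r^2/2,r/2)$.
To each gap~$5$, we attach numbers $P,Q$ by writing
\[
f=\tfrac12(r-r^2P)\ \text{ at its right end},\qquad p=\tfrac12(-r^2+r^3Q)\ \text{ at its left end}.
\]
The gap has \emph{type} $(i,k)$ if it is preceded by exactly $i$ and followed by exactly $k$ gaps~$3$, where $1\le i,k\le\infty$.
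By \eqref{e:gap},
\[
P=x^k(1+r^5P^+),\qquad Q=(-x)^i(1-r^5Q^-),
\]
where $P^+$ belongs to the next and $Q^-$ to the previous gap~$5$; we have $P=0$ if $k=\infty$, and $Q=0$ if $i=\infty$.
Hence $|P|,|Q|\le x/(1-r^8)$, and both brackets lie in $[0.978,1.022]$.
We apply \eqref{e:G} to the right end of one gap~$5$ and the left end of another one, or of the same one. The constant terms cancel, and we get
\begin{equation}\label{e:PQ}
r^2Q'+r^4P'<P+r^6Q
\end{equation}
for any two gaps~$5$, with numbers $(P,Q)$ and $(P',Q')$.

This fails if all types are $(\infty,\infty)$.
Let $j<\infty$ be the least entry of a type.
Since $u$ is not eventually periodic, there are types $(j,k)$ and $(i,j)$ with $i,k>j$.
If $j$ is even, then we use a gap of type $(j,k)$ on both sides of \eqref{e:PQ}.
This gives $r^2Q<P$, hence $0.978\,r^2<1.022\,x$, which is false.

Let $j$ be odd. If some entry is at least $j+2$, then there is a gap whose second entry is at least $j+2$. For this gap and one of type $(i,j)$, we have
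\begin{align*}
P+r^6Q&\le1.022\,(x^2+r^6x)\,x^j<0.08\,x^j,\\
r^2Q'+r^4P'&\ge(0.978\,r^4-1.022\,r^2x^2)\,x^j>0.12\,x^j.
\end{align*}
Otherwise, the types $(j,j+1)$ and $(j+1,j)$ occur, and they give
\begin{align*}
P+r^6Q&\le(1.022\,x-0.978\,r^6)\,x^j<0.19\,x^j,\\
r^2Q'+r^4P'&\ge0.978\,(r^2x+r^4)\,x^j>0.23\,x^j.
\end{align*}
Both cases contradict \eqref{e:PQ}.
\end{proof}

\section{Proof of the main results}\label{s:proof}
If $N=-1$ and $(y_n),(s_n)$ satisfy \eqref{e:rec} for~$\alpha$, then $(y_{-n}),(-s_{-n})$ satisfy it for~$-\alpha$.
By Lemma~\ref{l:graph}, the sets $y_0(X)$ arising from limit shifts are therefore the same for $\alpha$ and~$-\alpha$.
So we may assume that $\alpha>0$ when $N=-1$.

\begin{proof}[Proof of Theorem~\ref{t:3}]
The first case is given by Propositions~\ref{p:fib} and~\ref{p:theta}.
In the other cases, the lower bounds are Propositions~\ref{p:neg}, \ref{p:minus} and~\ref{p:golden}, and it remains to give examples.

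If $N=1$ and $\alpha<0$, let $u$ be the concatenation of the words $110^k$, $k=1,2,\dots$.
Then $X_u$ is the orbit closure of $\cdots001100\cdots$.
The values of $Y_0$ are $0$ and $(1-r)(-r)^k$, $k\ge0$, so the oscillation is $1-r^2$.

If $N=-1$ and $\alpha\ne\varphi$, we use the words $10^k$.
The values of $Y_0$ are $0$, $r^k$ and $(-r)^k$, $k\ge0$, so the oscillation is $1+r$.

If $\alpha=\varphi$, we use the words $(100)^k00$.
Then $X_u$ is the orbit closure of the sequence with ones at the positions $\dots,-6,-3,0,5,8,11,\dots$.
Put $z_n=0$ for $n\equiv1\pmod3$ and $z_n=1/2$ otherwise, and let $\kappa=(5-\sqrt5)/20$.
The bounded solution of \eqref{e:rec2} for this sequence is
\[
y_n=z_n-\kappa\,\varphi^{n-1}\quad(n\le3),\qquad y_n=z_{n-5}+\kappa\,(-\varphi)^{3-n}\quad(n\ge2).
\]
Its minimum is $y_1=-\kappa$ and its maximum is $y_5=1/2+\kappa r^2$.
The difference is $(5-\sqrt5)/4$, so the oscillation is $5r/2$.
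\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Dividing the minima in Theorem~\ref{t:3} by $|\alpha-\alpha'|=r^{-1}-Nr$ gives the four stated numbers, which are less than~$1$.
By Lemma~\ref{l:code}, they equal $W(\alpha)$ and are attained.
The transcendence follows from Proposition~\ref{p:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
(i) The difference between the upper and the lower limit is at least $W(\alpha)$.
By Lemma~\ref{l:code}, it suffices to find an extremal limit shift with $y_0(X)\subset(0,1)$.
If $N=1$ and $\alpha>0$, then $\cF$ has this property.
In the other cases, we use that the symmetries act by $y\mapsto\pm y+j/(t-1-N)$.
They move the ranges of the above examples to
\[
\frac{r}{(1+r)^2}+\Big[-\frac{r^2}{1+r},\frac{r}{1+r}\Big]\quad(N=1),\qquad \frac1t+\Big[-\frac{r}{\alpha+r},\frac1{\alpha+r}\Big]\quad(N=-1),
\]
and these intervals lie in $(0,1)$.

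(ii) The map $z\mapsto(\chi(z),\chi(Tz))$ is an endomorphism of $\T^2$.
It is onto and has finite kernel, because the eigenvalues of~$T$ are irrational.
It carries $T$ to $T':(y,y')\mapsto(y',ty'-Ny)$.
Hence the sequences $(\chi(T^nz))$ are exactly the sequences $(\xi\alpha^n+\xi'\alpha'^{\,n})$ modulo one, with $\xi,\xi'\in\R$.
The $\omega$-limit set of~$z$ is mapped by $\chi$ onto $E(\xi,\alpha)$.
It is finite if and only if $E(\xi,\alpha)$ is finite, i.e., if and only if $\xi\in\Q(\alpha)$.
The first assertion now follows from Theorem~\ref{t:1}.
It implies the last one, since a compact invariant set of positive entropy contains an infinite $\omega$-limit set.

Let $W(\alpha)<w<1$, let $X$ be an extremal limit shift, and let $X_n$ be the shift of finite type given by the paths in $G_n(X)$.
By Lemma~\ref{l:graph}, this graph is strongly connected and not a cycle, so $X_n$ has positive entropy.
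Since $\osc(X_n)\to\osc(X)$, the set $y_0(X_n)$ lies in an interval of length~$w$ for large~$n$.
As $w<1$, the map $s\mapsto(y_0(s),y_1(s))\bmod1$ then embeds $X_n$ into $(\T^2,T')$.
The preimage of this copy of $X_n$ is a compact $T$-invariant set of positive entropy in a $\chi$-strip of width~$w$.
\end{proof}

\section{Open problems}\label{s:open}
The following questions are not answered by our results.
\begin{enumerate}[\upshape(i)]
\itemsep1ex
\item What is $W(\alpha)$ for quadratic Pisot numbers that are not units, and for Pisot numbers of higher degree? Does every extremal limit shift have zero entropy?
\item For $|\alpha|=\varphi$, our extremal arc contains $0$ in its interior. What is the best constant in Theorem~\ref{t:2}~(i) in this case?
\item Which arcs contain $E(\xi,\alpha)$ for some $\xi\notin\Q(\alpha)$? Is there a description by substitutions, as in \cite{GS,KSZ} for one-dimensional maps with a hole?
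\end{enumerate}

\end{document}
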